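\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\ball}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Reg}{\overline{\operatorname{Reg}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Gradient-free Learning in Games with Anonymous Delayed Rewards}
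\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study online learning in continuous games when rewards arrive late and carry no time stamp. For time-stamped rewards with delays $o(t^\alpha)$, H\'eliou, Mertikopoulos and Zhou obtained regret $\tilde\Oh(T^{3/4}+T^{2/3+\alpha/3})$ and convergence to Nash equilibrium in strictly monotone games. They asked whether the time stamps can be removed and whether faster rates are possible. We answer both questions with one policy. Without time stamps, its regret in dimension $n$ against any oblivious sequence of concave payoffs is $\tilde\Oh(n^{3/2}T^{(1+\alpha)/2})$. For long horizons, we prove that this is optimal up to logarithms, jointly in the dimension, the horizon and the delay. When all players use the policy, play converges almost surely to a Nash equilibrium in every smooth monotone game, strict or not, with last-iterate gap $\tilde\Oh(t^{-(1-\alpha)/2})$. Convergence holds for heterogeneous, adaptively chosen delays below any known growth bound, even a superlinear one.
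\end{abstract}

\maketitle

\section{Introduction}

An advertiser who records a sale today often cannot tell which of last month's bids produced it. The reward is then both delayed and \emph{anonymous}. Most methods for learning with delays cannot operate in this situation, because their first step is to match each incoming reward with the action that earned it.

\para{Context}
At each stage $t$, an agent picks $X_t$ in a convex set $\X\subset\R^n$ and earns $u_t(X_t)$, a number that is delivered $d_t$ stages later. H\'eliou, Mertikopoulos and Zhou \cite{HMZ} studied this process with time stamps and $d_t=o(t^\alpha)$, $\alpha<1$. Their GOLD policy has regret $\tilde\Oh(T^{3/4}+T^{2/3+\alpha/3})$ \cite[Theorem~1]{HMZ}. In self-play it converges almost surely to equilibrium under Rosen's diagonal strict concavity condition \cite[Theorem~2]{HMZ}. Their paper ends with two problems: to handle anonymous rewards, and to reach square-root regret together with faster convergence.

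\para{Our contributions}
We solve both with a policy called \emph{gradient-free anonymous learning with audits} (GALA). Its one input about the delays is a growth bound $h(t)$, which plays the role of $\alpha$ in the tuning of GOLD.

First, if all but finitely many delays respect the bound, GALA has regret $\tilde\Oh(n^{3/2}\sqrt{Th(T)})$ against every oblivious sequence of bounded concave payoffs (Theorem~\ref{thm:regret}). For $h(t)=t^\alpha$, this improves the exponent of \cite{HMZ} for every $\alpha\in[0,1)$, with weaker feedback and no smoothness assumption.

Second, in self-play the actions converge almost surely to a Nash equilibrium of any smooth monotone game, and the equilibrium gap at stage $t$ is $\tilde\Oh(\sqrt{h(t)/t})$ (Theorem~\ref{thm:nash}). Convergence requires neither strict monotonicity nor sublinear delays.

Third, the regret bound is optimal up to logarithms in all three parameters (Theorem~\ref{thm:lower}). If only the total delay $D$ is constrained, the minimax regret in fixed dimension is $\tilde\Theta((TD)^{1/3})$ (Corollary~\ref{cor:total}). The optimal rates cannot all be attained without knowledge of $h$ (Proposition~\ref{prop:adapt}).

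\para{Related work}
With time stamps, the regret bound of \cite{HMZ} was improved by Bistritz et al.\ \cite{Bis}, by Wan et al.\ \cite{WYSZ}, and by Ryabchenko, Attias and Roy \cite{RAR}, who obtain $\Oh(\sqrt nT^{3/4}+\sqrt D)$ against an oblivious adversary. Without delays, Bakhtiari et al.\ \cite{BJLR} recently proved the rate $\tilde\Oh(n^{3/2}\sqrt T)$ conjectured in \cite{BLE}; we use their algorithm as a subroutine. If time stamps are available, our regret rate already follows by interleaving copies of that algorithm as in \cite{WO,JGS}. That reduction must return each reward to the right copy, and it gives no equilibrium guarantee.

For anonymous feedback, Cesa-Bianchi, Gentile and Mansour \cite{CGM} gave a reduction that needs a stable base algorithm, in a model where only sums of rewards are seen. It is optimal up to logarithms for finitely many actions. For convex problems, their bound and that of Wan, Sun and Zhang \cite{WSZ}, who allow a stronger adversary, are of order $T^{2/3}$ even for bounded delays. Our reduction needs no stability. Without delays, Rajaraman and Han \cite{RH} proved a lower bound of order $n^{4/3}\sqrt T$; see \cite[Section~2.3]{HZ} for further lower bounds, including one of order $n^{3/2}\sqrt T/\log n$. The point of our lower bound is that the whole dimension factor multiplies $\sqrt h$, even when every reward is seen separately and exactly. Its proof uses the analysis of permutation mixtures of Han and Niles-Weed \cite{HNW} and a coordinate-flipping argument familiar from linear bandits \cite{Sha}.

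In games, the closest work is that of Huang and Hu \cite{HH}. They prove convergence with time stamps, for delays that are either bounded, or sublinear and common to all players. Their class of pseudo-monotone plus games is not comparable with ours. Other guarantees for games with delays appear in \cite{Bis,EJQRZ}, and bandit learning in merely monotone games without delays is treated in \cite{TK,DWY}. Our equilibrium computation is classical: it combines anchoring \cite{Hal} with a proximal step solved by fixed-point iteration \cite{Nem}. The idea of following a self-play protocol and switching to a no-regret method when it fails appears in \cite{DDK}. What we add is a way to detect failure from anonymous bandit feedback at the optimal cost.

\section{The model}

\subsection{The general framework}
The action set $\X\subset\R^n$ is convex and compact with nonempty interior. After a translation, $r\ball\subseteq\X$ for some $r>0$, where $\ball$ is the unit ball. At the end of stage $t$, the agent sees only the multiset
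\[
\{u_s(X_s):s+d_s=t\}.
\]
The indices $s$ are not revealed. We allow $d_s=\infty$, in which case the reward is lost.

\begin{assumption}\label{asm:uni}
In the unilateral setting, each $u_t\colon\X\to[0,1]$ is concave, and the sequence $(u_t,d_t)$ is fixed before play begins.
\end{assumption}

Some restriction on the adversary's ability to react is unavoidable; compare \cite{WSZ}.

\begin{example}
On $[0,1]$, let $f(x)$ be $x$ or $1-x$ with equal probability. For odd $t$, let $u_t=(\xi_t+f)/2$ and $d_t=1$, with independent $\xi_t$ uniform on $[0,1)$. Let $u_{t+1}$ be the constant $u_t(X_t)+\frac12$ modulo $1$, with $d_{t+1}=0$. The agent receives $\{U,U+\frac12\}$ with $U$ uniform on $[0,\frac12)$, whatever $f$ and $X_t$ are. So every policy has linear regret.
\end{example}

An \emph{envelope} is a nondecreasing function $h\colon\{1,2,\dots\}\to[1,\infty)$. Stage $t$ and its reward are \emph{late} if $d_t>h(t)$. We write $M_T$ for the number of late stages $t\le T$. If $d_t=o(t^\alpha)$ and $h(t)=t^\alpha$, then $M_T$ is bounded.

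\subsection{The multi-agent setting}
In a game, player $i\in\{1,\dots,N\}$ has an action set $\X^i\subset\R^{n^i}$ as above, delays $d^i_t$, and a payoff $u^i\colon\X=\prod_j\X^j\to[0,1]$ that is concave and differentiable in $x^i$. Put $V^i=\nabla_{x^i}u^i$ and $V=(V^i)_i$.

\begin{assumption}\label{asm:game}
The map $V$ is Lipschitz, and there are weights $\lambda^i>0$ such that
\[
\textstyle\sum_i\lambda^i\ip{V^i(x)-V^i(y)}{x^i-y^i}\le0\qquad\text{for all }x,y\in\X.
\]
\end{assumption}

The condition in \cite{HMZ} is the strict version of this inequality. Ours also covers, for instance, all smooth concave--convex zero-sum games. The players know neither $N$, nor the weights, nor the Lipschitz constant, and they randomize independently.

\subsection{Regret and equilibrium}
We measure performance by
\[
\Reg(T)=\sup_{x\in\X}\E\sum_{t=1}^T[u_t(x)-u_t(X_t)],
\qquad
\Gap(x)=\sum_i\lambda^i\max_{y^i\in\X^i}\ip{V^i(x)}{y^i-x^i}.
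\]
The gap is Lipschitz and vanishes exactly at Nash equilibria. By concavity, player $i$ can gain at most $\Gap(x)/\lambda^i$ by deviating from $x$. Throughout, $C$ and $c$ denote positive universal constants that may change from line to line.

\section{The GALA algorithm}

The policy runs in epochs $m=1,2,\dots$. We describe it for one agent. In epoch $m$ it uses
\[
\delta=4^{-m},\qquad\varepsilon=m2^{-m},\qquad p=2^{-m}/m,\qquad\tau=2^{-m}/\diam\X.
\]

\subsection{Anonymous delays}
Let $t_1=1$ and $t_{k+1}=t_k+\ell_k$, where $\ell_k$ is the least power of two that is at least $h(t_k)$. \emph{Block} $k$ consists of the stages $t_k\le t<t_{k+1}$. The agent's action is constant on each block. Let $W_k$ be the multiset of rewards received during blocks $k$ and $k+1$, and let $I_k$ be the set of stages of block $k$ whose rewards are received during these two blocks. Since $h(t)\le\ell_{k+1}$ on block $k$,
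\begin{equation}\label{eq:window}
\text{every stage of block $k$ that is not late belongs to $I_k$.}
\end{equation}
The agent observes $W_k$ but not $I_k$.

We use one result on undelayed bandits. It is the main theorem of \cite{BJLR}, in the form given there for general convex bodies, with failure probability $1/(4K)$.

\begin{fact}
For every convex body $\X\subset\R^n$ and every $K\ge1$, there is an algorithm $\mathsf A_K$ that picks $x_k\in\X$, observes only $\phi_k(x_k)$, and satisfies
\[
\E\sup_{x\in\X}\sum_{k=1}^K[\phi_k(x)-\phi_k(x_k)]\le Cn^{3/2}\sqrt K\log^6(2nK).
\]
Here the functions $\phi_k\colon\X\to[0,1]$ are concave, and $\phi_k$ may depend on $x_1,\dots,x_{k-1}$.
\end{fact}

To play block $k$ of epoch $m$ \emph{by rotation} means the following. The agent keeps an independent copy of $\mathsf A_{4^m}$ for each value of the triple $(m,\ell_{k+1},k\bmod3)$, and the corresponding copy picks the action. At the end of block $k+1$, that copy is given the reward
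\begin{equation}\label{eq:feed}
\frac1{4\ell_{k+1}}\sum_{w\in W_k}w\quad\text{if }|W_k|\le4\ell_{k+1},\qquad\text{and $0$ otherwise.}
\end{equation}

\subsection{Measuring gradients}
At the start of epoch $m$, each coordinate $j\le n$ receives an independent uniform label $s(j)\in\{1,\dots,m^2\}$.

A \emph{measurement at $y\in\X$} takes $m^2+1$ slots of three blocks each. Let $\bar y=(1-\delta)y$, so that $\bar y+\delta r\ball\subseteq\X$. In slot $s$ the agent plays $\bar y+\delta re_j$ for the least $j$ with label $s$, and plays $\bar y$ if there is no such $j$. In particular, it plays $\bar y$ in the last slot. Let $R_s$ be the smallest reward received in the last two blocks of slot $s$, or $0$ if there is none. The measurement returns $(\bar y,b,g)$, where
\[
b=R_{m^2+1},\qquad g_j=(R_{s(j)}-b)/(\delta r).
\]

\subsection{Learning with audits}
An \emph{audit} of $(\bar y,b,g)$ occupies two blocks $k$ and $k+1$. The agent draws $Z$ uniformly from $\{0,\pm e_1,\dots,\pm e_n\}$, plays $\bar y+\delta rZ$ in block $k$, and plays $\bar y$ in block $k+1$. The audit \emph{passes} if
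\begin{equation}\label{eq:audit}
|S_k-\delta r\ip gZ|\le\delta r\tau,\qquad\text{where }S_k=\frac1{\ell_k}\sum_{w\in W_k}(w-b).
\end{equation}

GALA keeps a pivot $z$, which starts at $0$ and is carried from each epoch to the next. It also keeps an alarm, which is switched off at the start of each epoch and, once raised, stays on until that epoch ends. Let $\Pi$ be the Euclidean projection onto $\X$. Epoch $m$ consists of $2^m$ repetitions of the following \emph{cycle}.

\begin{enumerate}
\item \emph{Update.} Set $y_0=z$. For $l=0,\dots,m-1$, measure at $y_l$ and use the resulting $g$ to set
\[
y_{l+1}=\Pi\big((1-\varepsilon)z+g/m\big).
\]
Then set $z\leftarrow y_m$, and keep the output $(\bar y,b,g)$ of the last measurement.
\item \emph{Check.} Raise the alarm if $\max_{x\in\X}\ip g{x-\bar y}>m^32^{-m}$.
\item \emph{Play $2^m$ blocks.} While the alarm is on, play by rotation. While it is off, play $\bar y$ except during audits. Call one of these blocks \emph{eligible} if the alarm is off, it is not the last block of the cycle, and it is not the second block of an audit. At each eligible block, start an audit with probability $p$. Raise the alarm if the audit fails.
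\end{enumerate}
Step 1 is carried out whether or not the alarm is on. Players with the same envelope therefore have the same schedule of blocks, slots and cycles.

\section{Analysis and guarantees}

\subsection{Main results and discussion}
We start with the unilateral setting.

\begin{theorem}\label{thm:regret}
Let $h$ be an envelope such that $h(t)/t$ is nonincreasing. Under Assumption~\ref{asm:uni}, for arbitrary delays and every $T$, GALA satisfies
\[
\Reg(T)\le Cn^{3/2}\sqrt{Th(T)}\,\log^7(2nT)+3M_T.
\]
In particular, if $d_t=o(t^\alpha)$ with $0\le\alpha<1$ and $h(t)=t^\alpha$, then $\Reg(T)=\tilde\Oh(n^{3/2}T^{(1+\alpha)/2})$.
\end{theorem}

In the next theorem the envelope may grow at any speed. The delays may differ across players and depend on the play in any way.

\begin{theorem}\label{thm:nash}
Under Assumption~\ref{asm:game}, let all players run GALA with the same envelope $h$. Suppose that each player almost surely has finitely many late stages. Then, with probability $1$, the sequence of play $X_t$ converges to a Nash equilibrium, and
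\[
\Gap(X_t)=\Oh\big(\sqrt{h(t)/t}\,\log^2t\big).
\]
\end{theorem}

The single choice $h(t)=t\exp(1-\sqrt{1+\log t})$ gives no regret and convergence for all $\alpha<1$ at once.

We now turn to optimality. Payoffs and delays in the remaining results satisfy Assumption~\ref{asm:uni}.

\begin{theorem}\label{thm:lower}
Let $\X=\ball\subset\R^n$, and let $h,M,T$ be positive integers with $T\ge2nh$ and $2T/h\le M\le T$. Put $L=\lceil n/(16\log(2nT))\rceil$. For every policy, there are $1$-Lipschitz payoffs with $1$-Lipschitz gradients, and delays $d_t\le h$ of which at most $M$ are nonzero, such that
\[
\Reg(T)\ge c\min\big\{n\sqrt{LTh},\;M/n^5\big\}.
\]
\end{theorem}

For $M=T\ge2n^{13}h$ and $h\ge2$, the bound is at least $cn^{3/2}\sqrt{Th/\log(2nT)}$. This matches Theorem~\ref{thm:regret} for constant envelopes. Applying it to the second half of the horizon, with delay bound $\lfloor(T/2)^\alpha\rfloor$, gives the same conclusion for the envelope $t^\alpha$, $0<\alpha<1$.

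\begin{corollary}\label{cor:total}
Fix $n$, let $\X=\ball$, and let $3T\le D\le T^2$. The minimax mean regret over delays with $\sum_{t\le T}d_t\le D$ is $\tilde\Theta((TD)^{1/3})$ as $T\to\infty$.
\end{corollary}

Thus the bound $\Oh(T^{3/4}+\sqrt D)$ of \cite{RAR} cannot hold without time stamps. For $D=T^{1+\alpha}$, the rate is $T^{2/3+\alpha/3}$. So the second exponent of \cite{HMZ} is the exact answer for anonymous delays that are of size $T^\alpha$ only on average.

\begin{proposition}\label{prop:adapt}
There is a universal constant $C_0$ with the following property. Let $1\le R\le T^{2/3}/C_0$. Suppose that a policy on $[0,1]$ has $\Reg(T)\le R$ for all affine payoffs and all delays at most $2$. Then it has $\Reg(T)\ge T/(C_0\sqrt R)$ for some affine payoffs and some delays at most $C_0\sqrt R$.
\end{proposition}

For example, regret $\tilde\Oh(\sqrt T)$ under bounded delays forces regret $\tilde\Omega(T^{3/4})$ under some delays of size $\tilde\Oh(T^{1/4})$. A policy that knows the latter bound achieves $\tilde\Oh(T^{5/8})$.

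\subsection{Outline of the proofs}
Complete proofs are given in the appendices.

\para{Regret analysis}
The sum in \eqref{eq:feed} contains rewards from other blocks. With three copies in rotation, none of these depends on the action in block $k$, so they only add a constant to the payoff function of the active copy. Before the alarm, each block on which $g$ is inaccurate has a fixed chance of causing a failed audit. Hence there are few such blocks.

\para{Game-theoretic analysis}
In all sufficiently late epochs, no two players share a label or audit at nearly the same time. The measurements are then exact finite differences, the pivots follow an anchored proximal iteration, and no alarm is raised.

\para{Lower bounds}
We shuffle the informative rewards among decoys drawn from a random density. A period of about $h$ stages then reveals little more than one noisy average. The agent faces $L$ linear bandit problems in succession, all of which are solved by one hidden action.

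\section{Concluding remarks}
Time stamps are needed neither for convergence to equilibrium nor for regret of order $T^{(1+\alpha)/2}$. Like \cite{HMZ}, we use a common clock and noiseless payoffs, and our measurements and audits rely on both. We have not determined whether convergence is possible for arbitrary finite delays with no known envelope. The logarithmic factors, and the dimension dependence when $T/h$ is a small power of $n$, also remain open.

\appendix

\section{Auxiliary results}

The two lemmas in this appendix are used only for the lower bounds. Write $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. Recall that $\TV\le H$ and $H^2\le\min\{2,\chi^2\}$. Moreover, $H^2$ is jointly convex, subadditive over countable products, and nonincreasing under Markov kernels.

Fix a $C^\infty$ probability density $\kappa$ supported in $[\frac14,\frac34]$. Let $\zeta_1,\zeta_2,\dots$ be independent with density $\cos^2(\pi s/2)$ on $[-1,1]$, and define the random density
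\[
\rho(v)=1+\frac14\sum_{j\ge1}\frac{\zeta_j}{j^2}\cos(\pi jv)\ge\frac12,\qquad v\in[0,1].
\]
A \emph{mask of length $\ell$} is drawn as follows. First draw $\rho$. Given $\rho$, draw independent pairs $(B_t,\xi_t)$ for $t\le\ell$, where $B_t$ is a fair bit, and $\xi_t$ has density $\kappa$ if $B_t=1$ and density $\rho$ otherwise. Finally, draw an independent uniform permutation $\sigma$ of $\{1,\dots,\ell\}$. For $y\in[-\frac14,\frac14]^\ell$, let $P_y$ be the law of the sequence that has $\xi_t+B_ty_t$ in position $\sigma(t)$.

\begin{lemma}\label{lem:mask}
For all $y,y'\in[-\frac14,\frac14]^\ell$,
\[
H(P_y,P_{y'})\le\frac C\ell\big(\norm{y-y'}_1+\norm y_2^2+\norm{y'}_2^2\big).
\]
\end{lemma}

\begin{proof}
Given $\rho$, the variable $\xi_t+B_ty_t$ has density $f_t=\frac12\rho+\frac12\kappa(\cdot-y_t)\ge\frac14$. Let $\bar f$ be the average of the $f_t$. Let $Q_y$ be the law obtained by drawing $\rho$ and then $\ell$ independent samples from $\bar f$.

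\emph{Step 1: comparing $Q_y$ and $Q_{y'}$.} Expanding in cosines,
\[
\bar f(v)=1+\frac18\sum_{j\ge1}\frac{\zeta_j+4j^2a_j(y)}{j^2}\cos(\pi jv),
\qquad
a_j(y)=\frac2\ell\sum_t\int\kappa(v)\cos(\pi j(v+y_t))\,dv.
\]
So $Q_y$ is the image of the law of $(\zeta_j+4j^2a_j(y))_j$ under a kernel that does not depend on $y$. Differentiating in $y_t$ and integrating by parts gives $|a_j(y)-a_j(y')|\le Cj^{-3}\norm{y-y'}_1/\ell$. The square root of the density of $\zeta_j$ is Lipschitz with compact support, so a shift by $s$ moves its law by at most $C|s|$ in $H$. Hence
\[
H(Q_y,Q_{y'})^2\le C\sum_jj^{-2}\,\norm{y-y'}_1^2/\ell^2\le C\norm{y-y'}_1^2/\ell^2.
\]

\emph{Step 2: comparing $P_y$ and $Q_y$.} We follow \cite{HNW}. Fix $\rho$ and let $\psi(v)=(f_t(v)/\bar f(v)-1)_{t\le\ell}$. The entries of $\psi(v)$ sum to zero, and $\psi$ has mean zero under $\bar f$. Since $\kappa$ is Lipschitz and $\bar f\ge\frac14$,
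\[
\norm{\psi(v)}_2^2/\ell\le\eta:=C\norm y_2^2/\ell.
\]
Define the symmetric multilinear forms $\Lambda_k(a^1,\dots,a^k)=\E_\sigma\prod_{i\le k}a^i_{\sigma(i)}$. Given $\rho$, the likelihood ratio of $P_y$ to $Q_y$ is
\[
\E_\sigma\prod_t\big(1+\psi_{\sigma(t)}(v_t)\big)=1+\sum_{\varnothing\ne A\subseteq\{1,\dots,\ell\}}\Lambda_{|A|}\big((\psi(v_t))_{t\in A}\big).
\]
The terms are orthogonal under $\bar f^{\otimes\ell}$, and those with $|A|=1$ vanish.

Let $a\in\R^\ell$ have zero sum and $\norm a_2^2\le\ell$. For complex $w$, the AM--GM inequality applied to the numbers $|1+wa_t|^2$ gives $|\prod_t(1+wa_t)|\le e^{\ell|w|^2/2}$. The coefficient of $w^k$ in this product is $\binom\ell k\Lambda_k(a,\dots,a)$. Cauchy's estimate on $|w|^2=k/\ell$ bounds its modulus by $(e\ell/k)^{k/2}\le e^{k/2}\binom\ell k^{1/2}$. Polarization costs a factor $k^k/k!\le e^k$, so
\[
|\Lambda_k(a^1,\dots,a^k)|\le e^{3k/2}\tbinom\ell k^{-1/2}
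\]
for any $k$ such vectors. The conditional $\chi^2$ divergence is therefore at most $\sum_{k\ge2}(e^3\eta)^k$. This gives $H^2\le C\eta^2$ if $e^3\eta\le\frac12$, and otherwise the same bound follows from $H^2\le2$. Averaging over $\rho$ yields $H(P_y,Q_y)\le C\norm y_2^2/\ell$. The triangle inequality completes the proof.
\end{proof}

The next lemma is a weak form of the Hellinger chain rule \cite{Jay}.

\begin{lemma}\label{lem:chain}
Let $P$ and $Q$ be laws of a finite sequence. Let $H_k$ be the Hellinger distance between their transition kernels at step $k$, viewed as a function of the past. Then $\TV(P,Q)\le3(\E_P\sum_kH_k^2)^{1/3}$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. Let $Q'$ use the kernel of $Q$ at step $k$ if $H_1^2+\dots+H_k^2\le s^2$, and the kernel of $P$ otherwise. Two laws at distance $H$ have affinity $1-H^2/2$. So along every path, the product $G$ of the one-step affinities of $P$ and $Q'$ is at least $1-s^2/2$. Integrating one step at a time gives $\int G^{-1}\sqrt{dP\,dQ'}=1$. Hence $\int\sqrt{dP\,dQ'}\ge1-s^2/2$, and $\TV(P,Q')\le s$.

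The measures $Q$ and $Q'$ agree outside $A=\{\sum_kH_k^2>s^2\}$, so $\TV(Q,Q')\le Q'(A)\le P(A)+s$. Thus $\TV(P,Q)\le2s+s^{-2}\E_P\sum_kH_k^2$. This is trivially true for $s\ge1$ as well. Let $s^3$ tend to $\E_P\sum_kH_k^2$.
\end{proof}

\section{Regret analysis}

Fix $T$ and $x\in\X$. We may assume $h(T)\le T$, since otherwise Theorem~\ref{thm:regret} is trivial. We may also set $u_t=0$ and $d_t=0$ for $t>T$. This leaves the play up to $T$ unchanged, and later stages contribute no regret.

Let $K$ be the block containing $T$. Then $\ell_K\le2h(T)$, so $t_{K+1}\le3T$ and $\ell_{K+1}\le6h(T)$. For $2^j\le T$, at most $1+2^j/h(2^j)\le2T/h(T)$ blocks start in $[2^j,2^{j+1})$. If $T$ lies in epoch $\bar m$, it follows that
\begin{equation}\label{eq:K}
4^{\bar m-1}\le K\le2(1+\log_2T)\,T/h(T).
\end{equation}

Let $x_k$ be the action in block $k$, and let $U_k=\ell_k^{-1}\sum_{t\in I_k}u_t$. Each $U_k$ is a deterministic concave function with values in $[0,1]$. Put $\Delta_k=\ell_k[U_k(x)-U_k(x_k)]$. Call block $k$ \emph{crowded} if $|W_k|>4\ell_{k+1}$; this depends only on the delays.

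By \eqref{eq:window}, the rewards in $W_k$ that are not late come from blocks $k-1$, $k$ and $k+1$. So if block $k$ is crowded, $W_k$ contains more than $\ell_{k+1}\ge\ell_k$ late rewards. Each reward lies in at most two of the $W_k$, so the crowded blocks have total length at most $2M_T$. Using \eqref{eq:window} again,
\begin{equation}\label{eq:split}
\sum_{t\le T}[u_t(x)-u_t(X_t)]\le3M_T+\sum_{k\text{ not crowded}}\Delta_k.
\end{equation}
Note that $\Delta_k\le2h(T)$ for all $k$, and $\Delta_k=0$ for $k>K$.

\begin{lemma}\label{lem:rot}
The blocks of epoch $m$ that are played by rotation contribute at most $Cn^{3/2}2^mh(T)\log^6(2n4^m)$ to the expectation of the last sum in \eqref{eq:split}.
\end{lemma}

\begin{proof}
Consider one copy of $\mathsf A_{4^m}$, with length parameter $\ell$, and condition on all of the policy's randomness except that copy's own. The copy acts only after the alarm. So the alarm time, and hence the set of blocks assigned to the copy, is now fixed.

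Let $k$ be one of these blocks. All actions and observations up to the end of block $k-1$ are functions of the copy's earlier actions. The same is true of $x_{k+1}$, for one of two reasons. Either block $k+1$ opens a cycle, and $x_{k+1}$ is determined by the labels and by a pivot computed before block $k$. Or $x_{k+1}$ is chosen by another copy, whose inputs come from multisets $W_j$ with $j\le k-2$; these are complete by the end of block $k-1$.

Consequently, the sum $c_k$ of those rewards in $W_k$ that originate outside block $k$ is a function of the copy's earlier actions. The input \eqref{eq:feed} equals $\phi_k(x_k)$, where $\phi_k=0$ if block $k$ is crowded, and
\[
\phi_k=(\ell_kU_k+c_k)/(4\ell)
\]
otherwise. Each $\phi_k$ is concave with values in $[0,1]$. The copy is called at most $4^m$ times and receives each input before its next call. We pad its sequence with zero functions and apply the Fact. The constants $c_k$ cancel, so the copy contributes at most $4\ell\cdot Cn^{3/2}2^m\log^6(2n4^m)$. Finally, sum over the three residues and the powers of two $\ell\le6h(T)$.
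\end{proof}

\begin{lemma}\label{lem:audit}
The other blocks of epoch $m$ contribute at most $Cnm^32^mh(T)$ to the same expectation.
\end{lemma}

\begin{proof}
Let block $k$ be eligible, and condition on the past. If an audit starts there, then
\[
S_k=U_k(\bar y+\delta rZ)+c_k',
\]
where $c_k'$ is determined by the past. Indeed, the payoff functions and delays are fixed, and block $k+1$ is played at $\bar y$. Call the block \emph{sound} if \eqref{eq:audit} would hold for all $2n+1$ values of $Z$. This property is determined by the past.

An unsound eligible block starts a failing audit with conditional probability at least $p/(2n+1)$. At most one audit fails per epoch. So the expected number of unsound eligible blocks is at most $(2n+1)/p=(2n+1)m2^m$.

Now let block $k$ be sound, and let $v$ be a supergradient of $U_k$ at the interior point $\bar y$. Comparing $Z=\pm e_j$ with $Z=0$ gives
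\[
\pm\delta rv_j\ge U_k(\bar y\pm\delta re_j)-U_k(\bar y)\ge\pm\delta rg_j-2\delta r\tau.
\]
Hence $\norm{v-g}\le2\sqrt n\,\tau$. Since the check in step 2 did not raise the alarm,
\[
U_k(x)-U_k(\bar y)\le\ip v{x-\bar y}\le(m^3+2\sqrt n)2^{-m}.
\]
There are at most $4^m$ sound blocks. Those in which no audit starts therefore contribute at most $2h(T)(m^3+2\sqrt n)2^m$.

Every remaining block contributes at most $2h(T)$. Apart from the unsound blocks, these are $3m(m^2+1)2^m$ measurement blocks, at most $2^m$ final blocks of cycles, and at most $2p4^m\le2^{m+1}$ audit blocks in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Insert Lemmas~\ref{lem:rot} and~\ref{lem:audit} into \eqref{eq:split} and sum over $m\le\bar m$. By \eqref{eq:K}, we have $\bar m\le C\log(2T)$ and $h(T)\sum_{m\le\bar m}2^m\le C\sqrt{Th(T)\log(2T)}$. This gives the stated bound.
\end{proof}

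\section{Convergence to Nash equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
For action profiles we use the inner product $\sum_i\lambda^i\ip{x^i}{y^i}$ and its norm. The product $\Pi$ of the players' projections is the projection onto $\X$ in this norm, and $\Gap(x)=\max_{y\in\X}\ip{V(x)}{y-x}$. Let $\beta$ be the Lipschitz constant of $V$. Implied constants depend only on the game.

\emph{Step 1: good epochs.} Toss the audit coins of all players in advance, one for each block in step 3 of each cycle. Call epoch $m$ \emph{good} if:
\begin{itemize}
\item no late reward is generated or received during it;
\item the labels of all coordinates of all players are distinct;
\item no two players have successful coins at equal or adjacent blocks.
\end{itemize}
The first condition fails only finitely often. The other two fail with probability at most
\[
\big(\textstyle\sum_in^i\big)^2/m^2+3N^24^mp^2=\Oh(m^{-2}).
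\]
By the Borel--Cantelli lemma, almost surely all large epochs are good. We work on this event and take $m$ large; in particular, $m-1\ge4\beta$.

By \eqref{eq:window}, at least one reward reaches each player in the last two blocks of a slot, and every such reward was generated within the slot. At most one player perturbs $\bar y$ in any slot. Thus, whatever the state of the alarms, a measurement at the profile $y$ returns
\begin{equation}\label{eq:exact}
b^i=u^i(\bar y),\qquad
g^i_j=\frac{u^i(\bar y^i+\delta r^ie_j;\bar y^{-i})-u^i(\bar y)}{\delta r^i}=V^i_j(y)+\Oh(\delta).
\end{equation}

\emph{Step 2: the exact iteration.} For any vector $w$, the map $y\mapsto\Pi(w+V(y)/m)$ is a $\frac14$-contraction of $\X$. Its fixed point $y=\Gamma(w)$ is characterized by
\begin{equation}\label{eq:res}
\ip{w+V(y)/m-y}{x-y}\le0\qquad\text{for all }x\in\X.
\end{equation}
Adding two such inequalities and using monotonicity shows that $\Gamma$ is nonexpansive. So $\Phi(z)=\Gamma((1-\varepsilon)z)$ is a $(1-\varepsilon)$-contraction of $\X$. With $\mu_m=m^22^{-m}$, its fixed point $x_m$ satisfies
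\begin{equation}\label{eq:tik}
\ip{V(x_m)-\mu_mx_m}{x-x_m}\le0\qquad\text{for all }x\in\X.
\end{equation}
Every cluster point $x_*$ of $(x_m)$ is therefore an equilibrium. For any equilibrium $x$,
\[
\mu_m\ip{x_m}{x-x_m}\ge\ip{V(x_m)}{x-x_m}\ge\ip{V(x)}{x-x_m}\ge0,
\]
so $\ip{x_*}{x-x_*}\ge0$. Applying this to two cluster points and adding shows that they coincide. Thus $x_m\to x_*$.

\emph{Step 3: tracking.} By \eqref{eq:exact}, the inner iterates of a cycle with pivot $z$ satisfy $\norm{y_{l+1}-\Phi(z)}\le\frac14\norm{y_l-\Phi(z)}+\Oh(\delta)$. Hence
\begin{equation}\label{eq:inner}
\norm{y_l-\Phi(z)}\le4^{-l}\norm{z-\Phi(z)}+\Oh(4^{-m}).
\end{equation}
The successive pivots $z_0,\dots,z_{2^m}$ of the epoch thus obey $z_{s+1}=\Phi(z_s)+\Oh(4^{-m})$, and so $z_s=\Phi^s(z_0)+\Oh(2^{-m})$. Since $(1-\varepsilon)^{2^m}\le e^{-m}$, the epoch ends with $z_{2^m}=x_m+\Oh(2^{-m})$. The same argument applies to epoch $m-1$, and therefore
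\begin{equation}\label{eq:track}
z_s=\Phi^s(x_{m-1})+\Oh(2^{-m}),\qquad0\le s\le2^m.
\end{equation}
In particular, $\norm{z_s-x_m}\le\norm{x_{m-1}-x_m}+\Oh(2^{-m})$, so the pivots converge to $x_*$.

By \eqref{eq:res} and \eqref{eq:tik}, $x_{m-1}=\Gamma((1-\mu_{m-1}/m)x_{m-1})$. Since $\Gamma$ and $\Phi$ are nonexpansive, \eqref{eq:track} gives
\[
\norm{z_s-\Phi(z_s)}\le\norm{x_{m-1}-\Phi(x_{m-1})}+\Oh(2^{-m})
\le\frac{|\mu_m-\mu_{m-1}|}m\norm{x_{m-1}}+\Oh(2^{-m})=\Oh(m2^{-m}).
\]
Now \eqref{eq:res} yields
\[
\Gap(\Phi(z_s))\le m\norm{\Phi(z_s)-(1-\varepsilon)z_s}\diam\X=\Oh(m^22^{-m}).
\]
By \eqref{eq:inner}, every profile $x$ within $\Oh(\delta)$ of an inner iterate of the cycle with pivot $z_s$ therefore satisfies
\begin{equation}\label{eq:near}
\norm{x-z_s}=\Oh(m2^{-m}),\qquad\Gap(x)=\Oh(m^22^{-m}).
\end{equation}

\emph{Step 4: no alarm is raised.} By \eqref{eq:exact} and \eqref{eq:near}, the quantity checked in step 2 of the policy is $\Oh(m^22^{-m})$ for each player. For large $m$, this is below the threshold.

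Suppose that the first alarm of the epoch comes from an audit started by player $i$ at block $k$. Because the epoch is good, the profile in blocks $k-1$ and $k+1$ is $\bar y$, and in block $k$ only player $i$ departs from it. Rewards from blocks $k\pm1$ equal $b^i$, and all rewards from block $k$ lie in $W_k^i$. Hence
\[
S^i_k=u^i(\bar y^i+\delta r^iZ;\bar y^{-i})-u^i(\bar y)=\delta r^i\ip{g^i}Z+\Oh(\delta^2).
\]
Since $\delta/\tau^i\to0$, the audit passes for large $m$, a contradiction.

So every profile played in a large epoch satisfies \eqref{eq:near}, and $X_t\to x_*$. Finally, let $t$ lie in epoch $m$. The first $m$ epochs contain $\Oh(4^m)$ blocks, and those starting by stage $t$ have length at most $2h(t)$. Thus $2^{-m}=\Oh(\sqrt{h(t)/t})$. Also $4^{m-1}\le t$, so $m=\Oh(\log t)$. The rate follows from \eqref{eq:near}.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
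We draw an instance and a comparator $x_*$ independently of the policy, and bound the expected regret against $x_*$ from below. Some realization of the instance then has at least that much mean regret. By conditioning on the policy's randomness, we may treat the policy as deterministic in this calculation.

\emph{Step 1: the instance.} Set
\[
\ell=\lceil h/2\rceil,\qquad
J=\Big\lfloor\frac T{2\ell L}\Big\rfloor,\qquad
q=\Big\lfloor\frac{M\ell}T\Big\rfloor,\qquad
a=c_0\min\Big\{\frac1{nL^4},\frac{n\ell}{q\sqrt J}\Big\},
\]
where $c_0\le1/24$ is a universal constant chosen below. The hypotheses give $J\ge1$ and $1\le q\le\ell$.

Draw $\theta_1,\dots,\theta_L$ independently and uniformly from $\{\pm n^{-1/2}\}^n$, and let $x_*=L^{-1}\sum_j\theta_j\in\ball$. For $j\le L$, write $v=Lx-\sum_{i<j}\theta_i$ and define
\[
F_j(x)=\ip{\theta_j}v-\dist(v,\mathcal C_j)^2,
\qquad
\mathcal C_j=\conv\Big(2\ball\cup\Big\{\sum_{i\ge j}\theta_i\Big\}\Big).
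\]
Then $F_j$ is concave and $\E F_j(x_*)=1$. On $\ball$ we have $\norm v\le2L$. So $|F_j|$, $\norm{\nabla F_j}$ and the Lipschitz constant of $\nabla F_j$ are all at most $6L^2$, and $6L^2a\le\frac14$.

Divide time into $L$ phases, each made of $J$ periods of $2\ell$ stages. Leftover stages have zero payoff and no delay. For each period of phase $j$, draw a fresh mask of length $\ell$, and number the stages $1,\dots,2\ell$.
\begin{itemize}
\item For $t\le q$, stage $t$ is \emph{active}. Its payoff is $\xi_t+aB_tF_j$, delivered at stage $\ell+\sigma(t)$. Stage $\ell+\sigma(t)$ itself has payoff zero, delivered at stage $2\ell$.
\item For $q<t\le\ell$, stage $t$ has payoff zero and stage $\ell+\sigma(t)$ has the constant payoff $\xi_t$. Neither is delayed.
\end{itemize}
These payoffs have the required range and regularity. All delays are at most $2\ell-1\le h$, and at most $2qLJ\le M$ of them are nonzero.

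Nothing arrives during the active stages, so the active actions are independent of the current mask. Apart from zeros arriving on a fixed schedule, the period reveals one sample from $P_y$, where $y_t=aF_j(X_t)$ for $t\le q$ and $y_t=0$ otherwise. Let $A$ be the average of $F_j(X_t)$ over all active stages of all phases. The expected regret against $x_*$ is
\begin{equation}\label{eq:lb}
\tfrac12aqLJ\,(1-\E A).
\end{equation}

\emph{Step 2: later phases are invisible.} Consider an auxiliary process with the same random draws, in which $F_j$ is replaced by
\[
F_j^\circ(x)=\ip{\theta_j}v-(\norm v-2)_+^2.
\]
Let $A^\circ$ be the corresponding average, and note that $|F_j^\circ|\le6L^2$.

If $\ip v{\sum_{i>j}\theta_i}\le\norm v$, then $2\ball\subseteq\mathcal C_j\subseteq\{w:\ip wv\le2\norm v\}$, and so $F_j(x)=F^\circ_j(x)$. In the auxiliary process, the vectors $v$ played in phase $j$ are independent of $(\theta_i)_{i>j}$. The condition always holds if $L=1$. Otherwise, by Hoeffding's inequality, it fails at a given stage with probability at most $\exp(-n/(2(L-1)))\le(2nT)^{-8}$. The two processes coincide if it never fails. Hence
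\[
\E A\le\E A^\circ+12L^2T(2nT)^{-8}\le\E A^\circ+\tfrac14.
\]

\emph{Step 3: one phase of the auxiliary process.} Fix $j$, and condition on $(\theta_i)_{i<j}$ and on all earlier observations. Write $\theta=\theta_j$, and let $\mathcal H$ denote the observations of this phase. The vectors $v_t$ at its active stages are functions of $\mathcal H$. Let $\Sigma$ be the expected average of $\norm{v_t}^2$ over these stages, and let $G$ be the expected average of $F^\circ_j(X_t)$. We show that $G\le\frac14$.

For $s\ge0$ we have $s-(s-2)_+^2\le9-s^2/2$, so $G\le0$ if $\Sigma\ge18$. Suppose that $\Sigma<18$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
G\le\big(18\,\E\norm{\E[\theta\mid\mathcal H]}^2\big)^{1/2}.
\end{equation}
Let $P^\theta$ be the law of $\mathcal H$ given $\theta$, and let $\theta^{(k)}$ be $\theta$ with coordinate $k$ flipped. For a fair sign, the expected absolute value of its posterior mean equals the total variation distance between the two conditional laws of the data. By convexity of that distance,
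\begin{equation}\label{eq:assouad}
\E\norm{\E[\theta\mid\mathcal H]}^2\le\frac1n\sum_{k=1}^n\E_\theta\TV\big(P^\theta,P^{\theta^{(k)}}\big).
\end{equation}

Given the past, flipping coordinate $k$ changes an active entry $y_t$ by $2a|v_{t,k}|/\sqrt n$. In both cases $\norm y_2^2\le36qa^2L^4$. By Lemma~\ref{lem:mask}, the two laws of one period satisfy
\[
H^2\le\frac{Ca^2q^2}{\ell^2}\Big(\frac1{nq}\sum_{t\le q}v_{t,k}^2+a^2L^8\Big).
\]
Sum over the $J$ periods, take expectations under $P^\theta$, and average over $\theta$ and $k$. The result is at most
\[
\frac{CJa^2q^2}{\ell^2}\Big(\frac\Sigma{n^2}+a^2L^8\Big)\le Cc_0^2.
\]
By Lemma~\ref{lem:chain} and Jensen's inequality, the right side of \eqref{eq:assouad} is at most $Cc_0^{2/3}$. For small enough $c_0$, \eqref{eq:cs} gives $G\le\frac14$.

\emph{Step 4: conclusion.} We have shown that $\E A\le\frac12$, so \eqref{eq:lb} is at least $aqLJ/4$. Since $J\ge T/(4\ell L)$ and $q\ge M\ell/(2T)$, we have $qLJ\ge M/8$ and $n\ell L\sqrt J\ge n\sqrt{LTh}/3$. The theorem follows from the definition of $a$ and from $L\le n$.
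\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Let $h_0=D^{2/3}T^{-1/3}$. With the constant envelope $h_0$, we have $M_T\le D/h_0=\sqrt{Th_0}=(TD)^{1/3}$. So Theorem~\ref{thm:regret} gives the upper bound. For the lower bound, take $h=\lfloor h_0/(2n)\rfloor$ and $M=\min\{T,\lfloor D/h\rfloor\}$. For large $T$, we have $2\le h\le T/(2n)$ and $2T\le Mh\le D$. Theorem~\ref{thm:lower} applies, and both terms of its minimum are at least a constant, depending on $n$, times $(TD)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
Let $\ell=2\lceil C_1\sqrt R\rceil$ for a large constant $C_1$. Nothing arrives at stage $1$, which is followed by $J=\lfloor(T-1)/(2\ell)\rfloor$ periods of length $2\ell$. If $C_0$ is large relative to $C_1$, then $J\ge128R$. We define two random environments, in both of which exactly one reward arrives at each stage of each period.

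The even-numbered stages in the first half of a period are \emph{candidates}. Each is independently \emph{marked} with probability $1/\ell$. A marked stage has payoff $(1-x)/16$ and no delay. At the other stages of the first half, a zero arrives. Each period also has a fresh mask.
\begin{itemize}
\item In the first environment, the constant $\xi_t$ arrives at stage $\ell+\sigma(t)$ for every $t\le\ell$.
\item The second environment differs in one respect. In each period we draw an independent uniform candidate $t_*$. If it is unmarked, it has payoff $\xi_1+B_1x/4$, and this reward replaces $\xi_1$ at stage $\ell+\sigma(1)$.
\end{itemize}
The scheduled constants are generated, in order of arrival, by the stages that have not been assigned a payoff, starting with stage $1$. Each such stage delivers either immediately or at the next unmarked stage. Any leftover stage has zero payoff and delay $1$. Marked stages are never adjacent, so the delays are at most $2$ in the first environment and at most $2\ell$ in the second.

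Let $\bar X$ be the average action over the $J\ell/2$ candidates. In the first environment, the expected regret against $0$ is $J\,\E_1\bar X/32$. Hence $\E_1\bar X\le32R/J\le\frac14$.

Include the marks and the policy's randomness in the history. Given the past, the first half of a period has the same law in both environments and is independent of $t_*$ and of the mask. The second half has law $P_0$ in the first environment. In the second, it is a mixture over $t_*$ of laws equal to $P_0$ or $P_{(X_{t_*}/4,0,\dots,0)}$. By Lemma~\ref{lem:mask} and convexity, $H^2\le C\ell^{-3}\sum_tX_t$, where the sum runs over the candidates of the period. In the first environment, the expected total over all periods is at most $CR/\ell^2$.

For large $C_1$, Lemma~\ref{lem:chain} shows that the two histories are within $\frac14$ in total variation. So $\E_2\bar X\le\frac12$. In the second environment, the slope of a candidate's payoff is independent of the action taken there, and its mean is
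\[
\frac1{4\ell}\Big(1-\frac1\ell\Big)-\frac1{16\ell}\ge\frac1{16\ell}.
\]
The expected regret against $1$ is therefore at least $J/64\ge T/(C_0\sqrt R)$.
\end{proof}

\end{document}
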